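\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\ldim{\underline{\dim}}
\newcommand\av[1]{\left\langle #1\right\rangle}

\begin{document}
\title[A short proof of convergence for higher derivatives]
{A short proof of convergence for higher derivatives of polynomials with independent roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ have $n$ independent roots with a common law $\mu$ on $\C$. Angst, Nguyen and Poly proved that the zero distribution of $P_n^{(k)}$ tends to $\mu$ almost surely if $\mu$ is discrete and $k=o(n)$, or if $\mu$ is dimension-nondegenerate and $k=o(n/\log n)$. We give a short proof of their theorem, based on one negative moment of $P_n^{(k)}/P_n$. It works for all $k=o(n)$.

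We also show that for every measure that is not dimension-nondegenerate, the convergence is a deterministic fact. Together, the two arguments give an elementary proof of Zhu's theorem, which allows any $\mu$ and any $k=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}
By the Gauss--Lucas theorem, differentiation keeps the zeros of a polynomial inside their convex hull. Their distribution can nevertheless change completely: the zeros of $z^n-1$ are spread evenly over the unit circle, while its critical points all lie at the origin. This note explains, as simply as we can, why no such change occurs for independent roots, even after $o(n)$ differentiations.

For a nonconstant polynomial $P$, let $\mu_P$ be the probability measure that gives equal weight to its zeros, counted with multiplicity. Fix a probability measure $\mu$ on $\C$, take independent samples $\xi_1,\xi_2,\dots$ from it, and put
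\[
P_n(z)=(z-\xi_1)\cdots(z-\xi_n).
\]
The strong law of large numbers gives $\mu_{P_n}\to\mu$ almost surely. Here and below, convergence of measures is weak unless we say otherwise.

The question whether also $\mu_{P_n'}\to\mu$ goes back to Pemantle and Rivin \cite{PR13}. After partial answers in \cite{PR13,Sub12}, Kabluchko \cite{Kab15} proved convergence in probability for every $\mu$, and Angst, Malicet and Poly \cite{AMP24} proved almost sure convergence. Derivatives of fixed order $k$ were treated in \cite{BLR22,MV24b}, and Michelen and Vu \cite{MV24a} reached $k\le \log n/(5\log\log n)$, in probability.

Angst, Nguyen and Poly \cite[Theorem 1.3]{ANP26} then obtained almost sure convergence for $k=o(n)$ when $\mu$ is discrete, and for $k=o(n/\log n)$ when $\mu$ is dimension-nondegenerate (Definition \ref{def:dim}). Their proof combines a small-ball estimate with Jensen's formula and a comparison of measures through M\"obius maps. They conjectured that every $\mu$ and every $k=o(n)$ are allowed, and Zhu \cite{Zhu26} has since proved this. His argument uses compactness of subharmonic functions, polar sets, Warren's bound on sign patterns and the Vapnik--Chervonenkis inequality. Independently, Jalowy \cite{Jal26} treated $k=o(n)$ by leave-one-out recursions and concentration inequalities, under logarithmic moment conditions that exclude atoms and very heavy tails.

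As in \cite{Kab15,MV24a,ANP26}, we work with the quotient
\begin{equation}\label{eq:S}
S_n(z):=\frac{P_n^{(k)}(z)}{k!\,P_n(z)}=e_k(Y_1,\dots,Y_n),\qquad Y_i=\frac1{z-\xi_i},
\end{equation}
where $e_k$ is the $k$-th elementary symmetric polynomial. The difficulty is to show that $S_n$ is not exponentially small. In \cite{ANP26} this is done by removing $k$ roots one at a time and adding up the probabilities that a step goes wrong, and the sum is small enough only when $k$ is below $n/\log n$. We remove the roots in the same way, but keep track of the moment $\E|S_n(z)|^{-s}$ for a small $s>0$. Each root then costs a constant factor, so the total cost is $e^{O(k)}=e^{o(n)}$. A moment bound can also be integrated in $z$. It therefore controls $\log|S_n|$ in $L^1_{\rm loc}$ directly, and no M\"obius maps or compactness arguments are needed. Negative moments of small order play a similar role in the fractional moment method of Aizenman and Molchanov \cite{AM93}.

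To state the result, write $D(x,r)$ for the closed disk with center $x$ and radius $r$. The lower local dimension of a finite measure $\nu$ at $x$ is
\[
\ldim_\nu(x):=\liminf_{r\to0}\frac{\log\nu(D(x,r))}{\log r}\in[0,\infty].
\]
Open disks would give the same value.

\begin{definition}[\cite{ANP26}]\label{def:dim}
The measure $\mu$ is \emph{dimension-nondegenerate} if, for some measure $\nu\le\mu$, we have $\ldim_\nu>0$ on a set of positive $\nu$-measure.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $k_n=o(n)$ be a sequence of nonnegative integers. Then $\mu_{P_n^{(k_n)}}\to\mu$ almost surely in each of the following cases.
\begin{enumerate}
\item {\rm[Discrete measures]} $\mu$ is carried by a countable set.
\item {\rm[Dimension-nondegenerate measures]} $\mu$ satisfies Definition \ref{def:dim}.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.3]{ANP26}, with $o(n/\log n)$ improved to $o(n)$ in the second case. The whole proof is in Section \ref{sec:main}. We keep from \cite{ANP26} the multiplicity count for atoms, the choice of a regular piece of $\mu$, and the recursion for $e_k$.

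Our second theorem is not needed for the first. It shows that the remaining measures require no randomness.

\begin{theorem}\label{thm:det}
Let $\mu$ be a probability measure on $\C$ with $\ldim_\mu(x)=0$ for $\mu$-almost every $x$. Let $P_n$ be any polynomials with $\deg P_n=n$ and $\mu_{P_n}\to\mu$. Then $\mu_{P_n^{(k_n)}}\to\mu$ whenever $k_n=o(n)$.
\end{theorem}

The closest earlier results are those of Totik \cite{Tot19}, for the first derivative under a topological condition on the support, and of Zhu \cite{Zhu26}, for the smaller class of measures carried by a polar set. The plan of treating very singular measures deterministically and all others probabilistically is also Zhu's. We draw the line between the two classes in a different place, which makes the probabilistic half short.

\begin{corollary}[Zhu \cite{Zhu26}]
For independent roots with any common law $\mu$, and for any $k_n=o(n)$, we have $\mu_{P_n^{(k_n)}}\to\mu$ almost surely.
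\end{corollary}

Indeed, if $\mu$ is not dimension-nondegenerate, then the choice $\nu=\mu$ in Definition \ref{def:dim} shows that $\ldim_\mu=0$ $\mu$-almost everywhere. Theorem \ref{thm:det} then applies to almost every realization.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We abbreviate $k_n$ to $k$. There is nothing to prove for the indices with $k=0$, so we assume $1\le k<n$.

\subsection{Discrete measures}
Differentiating $k$ times lowers the multiplicity of a zero by at most $k$. By the law of large numbers, almost surely every atom $x$ of $\mu$ therefore satisfies
\[
\liminf_{n\to\infty}\mu_{P_n^{(k)}}(\{x\})\ge\mu(\{x\}).
\]
Fatou's lemma gives $\liminf_n\mu_{P_n^{(k)}}(U)\ge\mu(U)$ for all open sets $U$, which is weak convergence.

\subsection{Dimension-nondegenerate measures}
Fix a disk $K$, and let $\av{f}$ denote the average of $f(z)$ over $z\in K$ with respect to area. We need one estimate in each direction.

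\begin{lemma}\label{lm:upper}
There is a constant $C_K$ such that, for any choice of the roots,
\[
\av{\log^+|S_n|}\le k\log(n/k)+C_Kk.
\]
\end{lemma}

\begin{lemma}[Negative moment bound]\label{lm:lower}
If $\mu$ is dimension-nondegenerate, there are constants $s>0$ and $B<\infty$ such that, almost surely, for all large $n$,
\[
\av{|S_n|^{-s}}\le n^2B^k.
\]
\end{lemma}

These lemmas imply the theorem. By concavity of the logarithm, almost surely for large $n$,
\[
s\av{\log^-|S_n|}\le\av{\log\bigl(1+|S_n|^{-s}\bigr)}\le\log\bigl(1+n^2B^k\bigr)=o(n).
\]
The bound in Lemma \ref{lm:upper} is also $o(n)$. Letting $K$ run through the disks $D(0,m)$, $m\in\mathbb N$, we conclude that almost surely $\frac1n\log|S_n|\to0$ in $L^1_{\rm loc}(\C)$. Since $\Delta\log|z-x|=2\pi\delta_x$, every smooth compactly supported $\varphi$ then satisfies
\[
\frac{n-k}{n}\int\varphi\,d\mu_{P_n^{(k)}}-\int\varphi\,d\mu_{P_n}
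=\frac1{2\pi n}\int_\C\log|S_n(z)|\,\Delta\varphi(z)\,d^2z\longrightarrow0 .
\]
Thus $\mu_{P_n^{(k)}}\to\mu$ vaguely, and hence weakly, because all these measures have mass one.

The first lemma is a variant of \cite[Lemma 2.1]{Zhu26}.

\begin{proof}[Proof of Lemma \ref{lm:upper}]
For $t=k/n$, formula \eqref{eq:S} gives $t^k|S_n|\le\prod_i(1+t|Y_i|)\le\exp(t\sum_i|Y_i|)$. Hence
\[
\log^+|S_n(z)|\le k\log\frac nk+\frac kn\sum_{i=1}^n\frac1{|z-\xi_i|}.
\]
Average over $K$ and take $C_K=\sup_{x\in\C}\av{|z-x|^{-1}}$, which is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:lower}]
\emph{Step 1: one root.} We find a Borel set $A$ with $\mu(A)>0$ and constants $s,B$ such that, if $\xi$ has law $\mu(\,\cdot\mid A)$ and $z\in K$, then $Y=1/(z-\xi)$ satisfies
\begin{equation}\label{eq:one}
\E|Y-w|^{-s}\le B\qquad\text{for all }w\in\C.
\end{equation}
Take $\nu$ from Definition \ref{def:dim}, let $f=d\nu/d\mu$, and for $j\in\mathbb N$ set
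\[
A_j=\bigl\{x:\ |x|\le j,\ \ f(x)\ge1/j,\ \ \nu(D(x,r))\le jr^{1/j}\text{ for all }r>0\bigr\}.
\]
These sets are Borel, since it suffices to test rational $r$. Every $x$ with $f(x)>0$ and $\ldim_\nu(x)>0$ lies in one of them. So some $A=A_j$ has $\mu(A)\ge\nu(A)>0$. On $A$ we have $\mu\le j\nu$, and in particular $\mu$ has no atom in $A$.

Let $d$ be the diameter of $K\cup A$. For $z\in K$ and $x,y\in A\setminus\{z\}$,
\[
|x-y|\le d^2\left|\frac1{z-x}-\frac1{z-y}\right| .
\]
Hence the set of $y\in A\setminus\{z\}$ with $|1/(z-y)-w|\le r$ is contained in $D(x,2d^2r)$ as soon as it contains a point $x$. Its $\mu$-measure is therefore at most $j^2(2d^2r)^{1/j}$. This shows that $\P(|Y-w|\le r)\le Cr^{1/j}$, with $C$ independent of $z$, $w$ and $r$. Taking $s=1/(2j)$, we get
\[
\E|Y-w|^{-s}\le1+\int_1^\infty\P\bigl(|Y-w|\le t^{-2j}\bigr)\,dt\le1+C=:B .
\]

\emph{Step 2: $k$ roots.} If $Y_1,\dots,Y_n$ are any independent complex random variables, at least $k$ of which satisfy \eqref{eq:one}, then
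\begin{equation}\label{eq:many}
\E|e_k(Y_1,\dots,Y_n)|^{-s}\le B^k .
\end{equation}
We use induction on $k$, starting from $e_0=1$. By symmetry we may assume that $Y_1$ satisfies \eqref{eq:one}. Write
\[
e_k(Y_1,\dots,Y_n)=aY_1+b,\qquad a=e_{k-1}(Y_2,\dots,Y_n),\quad b=e_k(Y_2,\dots,Y_n).
\]
By induction $\E|a|^{-s}\le B^{k-1}$, and in particular $a\ne0$ almost surely. The pair $(a,b)$ is independent of $Y_1$, so integrating over $Y_1$ first gives
\[
\E|aY_1+b|^{-s}=\E\bigl[|a|^{-s}\,|Y_1+b/a|^{-s}\bigr]\le B\,\E|a|^{-s}\le B^k .
\]

\emph{Step 3: averaging over $z$.} Let $I=\{i\le n:\xi_i\in A\}$. Given $I$, the roots are still independent, and those indexed by $I$ have law $\mu(\,\cdot\mid A)$. So \eqref{eq:S} and \eqref{eq:many} give
\[
\E\bigl[\mathbf 1_{\{|I|\ge k\}}|S_n(z)|^{-s}\bigr]\le B^k
\]
for every $z\in K$ other than the countably many atoms of $\mu$. By Fubini's theorem and Markov's inequality,
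\[
\P\bigl(|I|\ge k\ \text{ and }\av{|S_n|^{-s}}>n^2B^k\bigr)\le n^{-2}.
\]
Almost surely $|I|/n\to\mu(A)>0$, so $|I|\ge k$ for all large $n$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}
We again write $k=k_n$. Let $\mu_\infty$ be a vague limit of a subsequence of $\mu_{P_n^{(k)}}$. Its mass is at most one, so it suffices to prove that $\mu_\infty\ge\mu$.

We use the differentiation theorem for Radon measures \cite[Theorem 2.12]{Mat95}: the limit
\[
h(x)=\lim_{r\to0}\frac{\mu_\infty(D(x,r))}{\mu(D(x,r))}
\]
exists and is finite for $\mu$-almost every $x$, and $\int_Eh\,d\mu\le\mu_\infty(E)$ for all Borel sets $E$. It is thus enough to fix a point $x$ at which $h(x)$ is finite and $\ldim_\mu(x)=0$, and to show that $h(x)\ge1$. After a translation, $x=0$. Write $D_r=D(0,r)$.

The first lemma below compares the zeros of a polynomial and of its $k$-th derivative near the origin. The second provides radii at which the distant zeros are negligible.

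\begin{lemma}\label{lm:growth}
Let $r>0$ and $M\ge2$. If a polynomial $P$ of degree greater than $k$ has at least $k$ zeros in $D_{Mr}$, then
\[
\sum_{P(w)=0}\log\frac{\max(Mr,|w|)}{2r+|w|}\le k\log(2M)+\sum_{P^{(k)}(w)=0}\log\frac{Mr+|w|}{\max(r,|w|)} .
\]
\end{lemma}

\begin{lemma}\label{lm:radii}
Let $\lambda$ be a finite measure with $\ldim_\lambda(0)=0$, and put
\[
T(r)=\int_{|w|>r}\frac r{|w|}\,d\lambda(w).
\]
Then $\liminf_{r\to0}T(r)/\lambda(D_r)=0$.
\end{lemma}

Fix $r>0$ and $M\ge2$. Since $\ldim_\mu(0)=0$, the origin is in the support of $\mu$, so $P_n$ has at least $k$ zeros in $D_{Mr}$ for large $n$. Apply Lemma \ref{lm:growth} to $P_n$ and divide by $n$. Both summands are continuous functions of $w$ that vanish at infinity, so along our subsequence we obtain
\[
\int\log\frac{\max(Mr,|w|)}{2r+|w|}\,d\mu(w)\le\int\log\frac{Mr+|w|}{\max(r,|w|)}\,d\mu_\infty(w).
\]
On $D_r$, the left integrand is at least $\log(M/3)$ and the right one is at most $\log(M+1)$. Outside $D_r$, the left integrand is at least $-2r/|w|$ and the right one is at most $Mr/|w|$. With $T$ defined from $\lambda=\mu+\mu_\infty$, this gives
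\begin{equation}\label{eq:compare}
\mu(D_r)\log(M/3)\le\mu_\infty(D_r)\log(M+1)+MT(r).
\end{equation}
We have $\ldim_\lambda(0)=0$ because $\lambda\ge\mu$, and $\lambda(D_r)=O(\mu(D_r))$ as $r\to0$ because $h(0)$ is finite. By Lemma \ref{lm:radii}, $T(r)/\mu(D_r)\to0$ along some sequence $r\to0$. Dividing \eqref{eq:compare} by $\mu(D_r)$, we find that $\log(M/3)\le h(0)\log(M+1)$. Letting $M\to\infty$ gives $h(0)\ge1$, as required.

\begin{proof}[Proof of Lemma \ref{lm:growth}]
Put $\|g\|_R=\max_{D_R}|g|$. If $P$ has at least $k$ zeros in $D_R$, then
\begin{equation}\label{eq:interp}
\|P\|_R\le(2R)^k\,\|P^{(k)}\|_R/k! .
\end{equation}
This is the classical Hermite--Genocchi bound from interpolation theory, and it follows by induction on $k$, the case $k=0$ being trivial. Indeed, write $P(z)=(z-\zeta)g(z)$ with $\zeta\in D_R$. Then $\|P\|_R\le2R\|g\|_R$, and $g$ has at least $k-1$ zeros in $D_R$. Differentiating the identity $g(z)=\int_0^1P'(\zeta+t(z-\zeta))\,dt$ a total of $k-1$ times gives $\|g^{(k-1)}\|_R\le\|P^{(k)}\|_R/k$. So \eqref{eq:interp} follows from the same bound for $g$ and $k-1$.

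Now combine \eqref{eq:interp}, for $R=Mr$, with Cauchy's estimate $\|P^{(k)}\|_r/k!\le r^{-k}\|P\|_{2r}$:
\begin{equation}\label{eq:ratio}
\frac{\|P\|_{Mr}}{\|P\|_{2r}}\le(2M)^k\,\frac{\|P^{(k)}\|_{Mr}}{\|P^{(k)}\|_r}.
\end{equation}
For any polynomial $g(z)=c\prod_i(z-w_i)$, Jensen's formula and the triangle inequality give
\[
|c|\prod_i\max(R,|w_i|)\le\|g\|_R\le|c|\prod_i(R+|w_i|).
\]
Use these to bound the left side of \eqref{eq:ratio} from below and the right side from above, and take logarithms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:radii}]
The function
\[
F(r)=\int\min(1,r/|w|)\,d\lambda(w)=\lambda(D_r)+T(r)
\]
is positive and concave on $(0,\infty)$, with right derivative $T(r)/r$. If the lemma failed, there would be $q,r_0>0$ such that $T\ge qF$ on $(0,r_0)$. Then $(\log F)'(r)\ge q/r$ almost everywhere on this interval, and integration gives
\[
\lambda(D_r)\le F(r)\le F(r_0)(r/r_0)^q\qquad(0<r<r_0).
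\]
This forces $\ldim_\lambda(0)\ge q$, a contradiction.
\end{proof}

\end{document}
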